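# Bounded generation of simple Lie algebras in every characteristic, and homomorphisms on direct products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, without any classification theorem, that every finite-dimensional simple Lie algebra over an algebraically closed field is generated by seven elements. This removes the exclusion of characteristics 2 and 3 from the theorem of Bergman and Nahlus on homomorphic images of direct products of simple Lie algebras. We also extend that theorem to finite fields of characteristic greater than 3, and their theorem on solvable Lie algebras to all fields and all inverse limits.

## 1. Introduction

### Previous results

Let $f:\prod_I A_i\to B$ be a surjective homomorphism of Lie algebras over an **infinite** field $k$, with $\dim B<\infty$. Bergman and Nahlus [BN] proved the following.

- If all the $A_i$ are solvable, or all are nilpotent, then so is $B$.
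- If $\operatorname{char}k\ne2,3$ and the $A_i$ are finite-dimensional and simple, then $B$ is isomorphic to a product of finitely many $A_i$ and $f$ splits. Under a weak cardinality bound on $I$, the map $f$ is continuous.

The second statement rests on a decomposition $L=[x_1,L]+[x_2,L]$ of simple Lie algebras. They derived it from Bois's theorem [Bo] that finite-dimensional simple Lie algebras over algebraically closed fields of characteristic $\ne2,3$ are 2-generated. Bois's proof uses the classification, which is unavailable in characteristics 2 and 3. Bergman and Nahlus asked whether their theorem holds in these characteristics [BN, §13.6], and what survives over finite fields [BN, §13.1].

Later work [BN2, Be2] allows larger $B$, still over infinite fields. Bergman [Be1] proved the nilpotent statement for inverse limits over any field. He deduced the solvable statement for inverse limits of finite-dimensional Lie algebras in characteristic 0.

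The generation problem in positive characteristic appears as [PS1, Problem 5]. Over finite fields, 2-generation has been studied for split Chevalley algebras [CJZ, Ch]. Cantor, Jezernik and Zozaya [CJZ] showed that it fails for $\mathfrak{sl}_3$ in characteristic 3 and $\mathfrak{sl}_4$ in characteristic 2. It therefore fails for their simple central quotients, so Bois's theorem itself does not extend to these characteristics. I know of no earlier uniform bound there, either on the number of generators or on the number of brackets needed to express an element.

### New results

Simple Lie algebras are understood to be nonabelian.

**Theorem A.** *Let $f:A=\prod_I A_i\to B$ be a surjective homomorphism of Lie algebras over a field $k$, with $\dim B<\infty$.*

1. *If every $A_i$ is solvable, then $B$ is solvable. More generally, over any field, every finite-dimensional homomorphic image of an inverse limit of solvable Lie algebras of arbitrary dimensions is solvable.*
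2. *Suppose the $A_i$ are finite-dimensional and simple. Let $k$ be infinite of any characteristic, or finite of characteristic $>3$. Then $B$ is isomorphic to the direct product of finitely many $A_i$, and $f$ splits.*
3. *In (2), the map $f$ is continuous, that is, it factors through a finite subproduct, in each of these cases:*
   - *$k$ is infinite and $|I|$ is less than every measurable cardinal $>|k|$;*
   - *$k$ is finite and no isomorphism type occurs infinitely often among the $A_i$.*

Factors that are finite products of simple algebras are covered by reindexing. Parts (2) and (3) depend on the following theorem.

**Theorem B.** *Let $L$ be a finite-dimensional simple Lie algebra over a field $k$.*

1. *If $k$ is algebraically closed, of any characteristic, then $L$ is generated by $7$ elements.*
2. *If $k$ is infinite, then $L=[x_1,L]+\dots+[x_7,L]$ for some $x_j\in L$.*
3. *If $k$ is finite of characteristic $>3$, then $L$ is generated by $9$ elements.*

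Thus the question of [BN, §13.6] has an affirmative answer. The classification is used only in Theorem B(3), and through it in the finite-field cases of Theorem A(2) and A(3). I do not settle the case of simple factors over finite fields of characteristic 2 or 3, and I do not claim that 7 and 9 are optimal.

We use two elementary facts. First, the generating $n$-tuples of a finite-dimensional Lie algebra form a Zariski-open set. Second, by [BN, Lemma 25],

$$L\text{ generated by }x_1,\dots,x_n\quad\Longrightarrow\quad [L,L]=\sum_j[x_j,L].\tag{1}$$

## 2. Seven generators

We enlarge a subalgebra $S$ repeatedly. Each enlargement forces the small composition factors of the $S$-module $L$ to merge into larger ones. Counting these mergers shows that all the added elements can be packed into four.

For Theorem B(1) we may enlarge the algebraically closed field. Simplicity is preserved, by Burnside's theorem, and generation by seven elements descends, by Zariski density. So in §§2.1–2.4, $L$ is a finite-dimensional simple Lie algebra over an algebraically closed field $\Omega$ of infinite transcendence degree over its prime field.

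### 2.1. The starting subalgebra

Choose a Cartan subalgebra $H$. Then $L$ is a direct sum of weight spaces, on each of which every $\operatorname{ad}h$ with $h\in H$ has a single eigenvalue. The zero weight space is $H$ [J, Chapters II–III]. Two distinct weights agree on a proper closed subset of $H$, defined by a resultant. Fix $x\in H$ at which all the weights take different values.

The weight spaces are then the generalized eigenspaces $L_\alpha$ of $\operatorname{ad}x$, indexed by $\alpha\in\Omega$, and $L_0=H$. For any finite-dimensional space $V$ on which $x$ acts, define $V_\alpha$ similarly and put $V^\times=\bigoplus_{\alpha\ne0}V_\alpha$. Call $V$ **active** if $V^\times\neq0$.

The space $L^\times+\sum_{\alpha\ne0}[L_\alpha,L_{-\alpha}]$ is a nonzero ideal. Hence

$$H=\sum_{\alpha\ne0}[L_\alpha,L_{-\alpha}].\tag{2}$$

**Lemma 1.** *There is a 3-generated subalgebra $Q\ni x$ such that $Q^\times V\ne0$ for every active subquotient $V$ of the $Q$-module $L$.*

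*Proof.* Fix $\beta\ne0$ with $L_\beta\ne0$. We claim that there are $\alpha\ne0$, $a\in L_\alpha$, $b\in L_{-\alpha}$ and $h\in H$ such that $[a,b]$ or $[[a,b],h]$ acts invertibly on $L_\beta$.

Suppose not. Then all these elements act nilpotently on $L_\beta$. Let $W\subseteq L_\beta$ be an irreducible $H$-submodule, and let $\bar H$ be the image of $H$ in $\mathfrak{gl}(W)$. Take a maximal abelian ideal $\mathfrak a$ of $\bar H$. Since $\bar H$ is nilpotent, $\mathfrak a$ is its own centralizer. The eigenvalue function $\lambda:\mathfrak a\to\Omega$ is linear, because the operators in $\mathfrak a$ commute.

By (2) and our supposition, $\lambda$ vanishes on $[\bar H,\mathfrak a]$. This ideal therefore consists of commuting nilpotent operators. Their common kernel is a nonzero submodule of $W$, so $[\bar H,\mathfrak a]=0$. Hence $\bar H=\mathfrak a$. Applying (2) again gives $\lambda=0$, although $x$ has eigenvalue $\beta\ne0$. This proves the claim.

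Write $y_\alpha$ for the components of $y\in L$. By the claim, for each $\beta$ the following is a nonempty open condition on $(y,z)\in L\times L$: for some $\alpha\ne0$, one of
$$[y_\alpha,z_{-\alpha}],\qquad [[y_\alpha,z_{-\alpha}],y_0]$$
acts invertibly on $L_\beta$. Choose $(y,z)$ satisfying all these conditions, and let $Q$ be generated by $x,y,z$.

All the components of $y$ and $z$ lie in $Q$. By the Jacobi identity, the displayed elements lie in $[Q^\times,Q^\times]$. If $V_\beta\ne0$, one of them acts nontrivially on $V_\beta$. Hence $Q^\times V\ne0$. ∎

Fix such a $Q$. Elements of $Q_\alpha$ shift weights by $\alpha$, so every active subquotient of the $Q$-module $L$ has dimension at least 2.

### 2.2. Linear eigenvalues

The next lemma is in the spirit of Motzkin and Taussky's "property L" [MT].

**Lemma 2.** *Let $K\subseteq\Omega$ be an algebraically closed subfield, $X$ a finite-dimensional $K$-space, and $M:X\to\operatorname{Mat}_n(K)$ a linear map. Let $Y\subseteq X\otimes_K\Omega$ be a subspace containing two vectors $a,b$ whose coordinates are jointly algebraically independent over $K$. Suppose $\lambda:Y\to\Omega$ is linear and $\lambda(y)$ is an eigenvalue of $M(y)$ for every $y\in Y$. Then $\lambda$ is the restriction of a linear form defined over $K$.*

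*Proof.* Factor $\det(t-M(\xi))\in K[\xi,t]$ into irreducibles. The factors are homogeneous and can be taken monic in $t$. The graph of $\lambda$ is an irreducible variety, so one factor $F$ vanishes on all of it.

Let $K'$ be the algebraic closure of $K(a)$ in $\Omega$. Then $u=\lambda(a)$ lies in $K'$. Since $K$ is algebraically closed, $F$ remains irreducible over $K'$. The coordinates of $b$ are algebraically independent over $K'$. So, by Gauss's lemma, $F(b,t)$ is the minimal polynomial of $\lambda(b)$ over $K'(b)$.

The polynomial $F(b+a,t+u)$ is monic of the same degree and also vanishes at $\lambda(b)$. The two are therefore equal, and so
$$F(\xi+a,t+u)=F(\xi,t)\quad\text{in }K'[\xi,t].$$

The point $(a,u)$ is a generic point over $K$ of the hypersurface $F=0$. Hence the same identity holds with $(a,u)$ replaced by any point of this hypersurface. So the hypersurface is closed under addition. It is also a cone, hence a hyperplane. Since $F$ is irreducible, $F=t-\Lambda(\xi)$ for a linear form $\Lambda$ over $K$. ∎

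### 2.3. Small factors must merge

For a subalgebra $S\supseteq Q$, let $R_S\subseteq\operatorname{End}(L)$ be the unital associative algebra generated by $\operatorname{ad}S$. Its simple modules are exactly the composition factors of the $S$-module $L$.

For each isomorphism class $E$ of simple modules, choose a primitive idempotent $e_E\in R_S$ such that $R_Se_E$ is the projective cover of $E$. For any finite-dimensional $R_S$-module $V$,

$$\dim\operatorname{Hom}_{R_S}(R_Se_E,V)=\dim e_EV=[V:E],\tag{3}$$

where $[V:E]$ is the composition multiplicity.

**Proposition 3.** *One can choose three elements $a_{D,1},a_{D,2},a_{D,3}\in e_DL$ for each active simple $R_S$-module $D$ so that the following holds. Let $S'$ be any subalgebra containing $S$ and all the $a_{D,j}$. If an active composition factor $E$ of the $S'$-module $L$ is irreducible under $S$, then*
$$\dim L\le(\dim E)^2.$$

*Proof.* Write $R=R_S$. The projections $\pi_\alpha:L\to L_\alpha$ and $\pi:L\to L^\times$ are polynomials in $\operatorname{ad}x$, so they lie in $R$. Every simple module of $R/\sum_{D\text{ active}}Re_DR$ is inactive. The image of $\pi$ in this quotient is therefore an idempotent in the radical, hence zero. So

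$$\pi=\sum_m r_me_{D_m}s_m\tag{4}$$

with $r_m,s_m\in R$ and $D_m$ active. Lift each $r_m$ to an element $\tilde r_m$ of the enveloping algebra $U(S)$.

Choose an algebraically closed subfield $K\subset\Omega$, of finite transcendence degree, over which all of the following are defined: $L$, $x$, $S$, the simple $R$-modules, the $e_D$, and the $r_m,s_m,\tilde r_m$. Choose the $a_{D,j}$ so that their coordinates, in $K$-rational bases of the spaces $e_DL$, are jointly algebraically independent over $K$.

Let $S'$ and $E$ be as in the statement, and let $\varphi:S'\to\mathfrak{gl}(E)$ be the action. Fix a basis of $E$ in which $\varphi|_S$ is defined over $K$.

*Step 1. For each active $D$, the restriction of $\varphi$ to $e_DS'$ extends to a linear map $\Phi_D:e_DL\to\mathfrak{gl}(E)$ defined over $K$.*

Fix a matrix position $(i,j)$. By Burnside's theorem there are $K$-rational $r,s\in R$ acting on $E$ as the matrix units in positions $(1,i)$ and $(j,1)$. For $y\in S'$, the operator $r(\operatorname{ad}y)s$ preserves every $S'$-submodule of $L$. On the subquotient $E$ it has the eigenvalue $\varphi(y)_{ij}$, so it has that eigenvalue on $L$. Apply Lemma 2 to $Y=e_DS'\subseteq e_DL$, which contains $a_{D,1}$ and $a_{D,2}$.

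*Step 2. The restriction of $\varphi$ to $S'\cap L^\times$ extends to a nonzero linear map $\Phi:L^\times\to\mathfrak{gl}(E)$ defined over $K$.*

Let $S$ act on $\mathfrak{gl}(E)$ by commutators, so that $\varphi$ is $U(S)$-linear. Put
$$\Phi(y)=\sum_m\tilde r_m\cdot\Phi_{D_m}(e_{D_m}s_my).$$
By (4), this agrees with $\varphi$ on $S'\cap L^\times$. It is nonzero by Lemma 1.

*Step 3. For nonzero $\alpha,\beta,\gamma$ and all $a\in L_\alpha$, $b\in L_\beta$, $c\in L_\gamma$,*

$$\begin{aligned}
\Phi[x,a]&=[\varphi(x),\Phi a],\\
\Phi[a,b]&=[\Phi a,\Phi b]&&\text{if }\alpha+\beta\ne0,\\
\Phi[[a,b],c]&=[[\Phi a,\Phi b],\Phi c]&&\text{if }\alpha+\beta=0.
\end{aligned}\tag{5}$$

In the last identity, the difference of the two sides is a trilinear map $\Delta$. It is defined over $K$ and vanishes when all its arguments lie in $S'$. For any indices $l,m,n$, consider
$$(u,v,w)\longmapsto\Delta(\pi_\alpha r_lu,\ \pi_\beta r_mv,\ \pi_\gamma r_nw)$$
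on $e_{D_l}L\times e_{D_m}L\times e_{D_n}L$. This map is defined over $K$. It vanishes at $(a_{D_l,1},a_{D_m,2},a_{D_n,3})$, a point with algebraically independent coordinates, so it vanishes identically. By (4), $L_\alpha=\sum_m\pi_\alpha r_me_{D_m}L$ for every $\alpha\ne0$. Hence $\Delta=0$. The other two identities follow in the same way, with one and two variables.

*Step 4. Conclusion.*

In the Lie algebra $L\oplus\mathfrak{gl}(E)$, put
$$\Gamma_\alpha=\{(a,\Phi a):a\in L_\alpha\}\quad(\alpha\ne0),\qquad \Gamma_0=\sum_{\alpha\ne0}[\Gamma_\alpha,\Gamma_{-\alpha}].$$
By (5) and the Jacobi identity, $\Gamma=\sum_\alpha\Gamma_\alpha$ is a subalgebra. It is stable under $\operatorname{ad}(x,\varphi(x))$, whose generalized eigenspaces on $\Gamma$ are the $\Gamma_\alpha$. By (2), $\Gamma$ projects onto $L$. Therefore
$$J=\{a\in L:(a,0)\in\Gamma\}$$
is an ideal of $L$.

Suppose $J=L$. For $a\in L_\alpha$ with $\alpha\ne0$, the element $(a,0)\in\Gamma$ lies in the generalized $\alpha$-eigenspace $\Gamma_\alpha$. This gives $\Phi=0$, contrary to Step 2.

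So $J=0$ by simplicity, and $\Gamma$ embeds in $\mathfrak{gl}(E)$. Hence $\dim L\le\dim\Gamma\le(\dim E)^2$. ∎

### 2.4. Packing the generators

Call an active simple $R_S$-module $E$ **small** if $(\dim E)^2<\dim L$, and **large** otherwise. Define a budget $w_S(E)$ and a cost $c_S(E)$ as follows.

| $E$ | $w_S(E)$ | $c_S(E)$ |
|---|---|---|
| inactive | $\dim E+3$ | $0$ |
| small | $\dim E+6$ | $3$ |
| large, occurring in $L/S$ | $\dim E$ | $[L/S:E]$ |
| large, not occurring in $L/S$ | $0$ | $0$ |

For large $E$ we have $[L/S:E]\le\dim L/\dim E\le\dim E$. So $c_S(E)\le w_S(E)$ in every case.

**Proposition 4.** *Let $S\supseteq Q$, and let $P$ be a finite-dimensional projective $R_S$-module such that*
$$\dim\operatorname{Hom}_{R_S}(P,E)\ge w_S(E)$$
*for every simple $E$. Then there is a module map $g:P\to L$ such that $S$ and $g(P)$ generate $L$ as a Lie algebra.*

*Proof.* We use induction on $\dim L/S$. The case $S=L$ is trivial, so assume $S\ne L$.

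By (3), $P\cong\bigoplus_E(R_Se_E)^{m_E}$ with $m_E\ge w_S(E)$. Write
$$P=P_0\oplus P_1,\qquad P_0=\bigoplus_E(R_Se_E)^{c_S(E)}.$$
A module map $g_0:P_0\to L$ amounts to a choice of $c_S(E)$ elements of $e_EL$ for each $E$. For small $E$, choose the three elements from Proposition 3. For large $E$, choose a basis of $e_EL$ modulo $e_ES$; by (3), it has $c_S(E)$ elements.

Let $S'$ be generated by $S$ and $g_0(P_0)$. It contains $e_EL$ for every large $E$, so it contains all the elements in Proposition 3. Consequently:

- **(i)** No large simple $R_S$-module occurs in $L/S'$.
- **(ii)** No simple $R_{S'}$-module restricts to a small simple $R_S$-module.

By (2), $L^\times\not\subseteq S$, so $L/S$ has an active composition factor. Hence (i) or (ii) shows that $S'\ne S$.

Consider the projective $R_{S'}$-module $P'=R_{S'}\otimes_{R_S}P_1$. For a simple $R_{S'}$-module $V$,

$$\dim\operatorname{Hom}_{R_{S'}}(P',V)=\dim\operatorname{Hom}_{R_S}(P_1,V)\ge\sum_E\bigl(w_S(E)-c_S(E)\bigr)[V:E].\tag{6}$$

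We check that the last sum is at least $w_{S'}(V)$.

If $V$ has a large $S$-composition factor, then $V$ is large, and by (i) it does not occur in $L/S'$. So $w_{S'}(V)=0$.

Otherwise the sum in (6) equals $\dim V+3\ell$, where $\ell$ is the length of $V$ as an $S$-module. This suffices if $V$ is inactive. If $V$ is active, then $\ell\ge2$ by (ii), and again it suffices.

By induction, there is a module map $g':P'\to L$ whose image generates $L$ together with $S'$. Define $g_1:P_1\to L$ by $g_1(v)=g'(1\otimes v)$. Then $g'(P')=R_{S'}g_1(P_1)$ lies in the subalgebra generated by $S'$ and $g_1(P_1)$. So $g=(g_0,g_1)$ has the required property. ∎

**Proof of Theorem B(1).** Take $S=Q$ and $P=R_Q^4$. Then $\dim\operatorname{Hom}(P,E)=4\dim E\ge w_Q(E)$, because active modules have dimension at least 2. Let $g$ be given by Proposition 4. The three generators of $Q$, together with the images under $g$ of the four free generators of $P$, generate $L$. ∎

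### 2.5. Infinite fields

**Proof of Theorem B(2).** We use the descent argument of [BN, Theorem 26]. The perfect Lie algebra $L\otimes_k\bar k$ has a simple quotient $M$. The algebra $L$ embeds in $M$ and spans it over $\bar k$. Since $k$ is infinite, $L^7$ is Zariski-dense in $M^7$. By Theorem B(1), some $x_1,\dots,x_7\in L$ generate $M$ over $\bar k$. By (1), $M=\sum_j[x_j,M]$.

As an $L$-module over $k$, $M$ is a quotient of a direct sum of copies of the simple module $L$. It is therefore semisimple. Applying an $L$-module projection $M\to L$ gives $L=\sum_j[x_j,L]$. ∎

## 3. Generation over finite fields

We use the classification of Block, Wilson, Strade and Premet [PS2] in the following form. For the structural statements see [S, §§4.2–4.3] and [PS1, §3].

A finite-dimensional simple Lie algebra $\mathcal L$ over an algebraically closed field $K$ of characteristic $p>3$ is classical, of filtered Cartan type, or Melikian. Here "classical" includes the exceptional Dynkin types. In the nonclassical cases, $\mathcal L$ has a natural filtration
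$$\mathcal L=\mathcal L_{(-r)}\supset\dots\supset\mathcal L_{(s)}\supsetneq\mathcal L_{(s+1)}=0,\qquad s\ge1,$$
and isomorphisms between such algebras preserve these filtrations. In the associated graded algebra $\mathfrak g$:

- $\mathfrak g_{-1}$ is an irreducible $\mathfrak g_0$-module and generates the negative part;
- $\mathfrak g_0$ is one of $\mathfrak{gl}_m$, $\mathfrak{sl}_m$, $\mathfrak{sp}_{2m}$, $\mathfrak{sp}_{2m}\oplus K$.

**Proof of Theorem B(3).** Let $F$ be the centroid of $L$, a finite extension field of $k$. Then $\mathcal L=L\otimes_F\bar F$ is simple [J, Chapter X]. Let $\sigma$ be its semilinear Frobenius automorphism with fixed set $L$. We first find generators over $F$.

*Classical case: five generators.* Every automorphism of $\mathcal L$ is the product of an element of the adjoint group and a diagram automorphism [St]. So $\sigma=g\tau$, where $g$ is in the adjoint group and $\tau$ is semilinear and permutes a set of Chevalley generators by a diagram symmetry. By the Lang–Steinberg theorem, $g=h^{-1}\tau h\tau^{-1}$ for some $h$ in the adjoint group. Thus $\sigma=h^{-1}\tau h$, and we may choose Chevalley generators $e_i,f_i,h_i$ that $\sigma$ permutes by a diagram symmetry.

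Put $e=\sum e_i$ and $f=\sum f_i$. Consider the span of $e$, $f$, and the $e_i$ at the end nodes of the Dynkin diagram. It is $\sigma$-stable and has dimension at most 5, so it has a basis in $L$. Let $S$ be the subalgebra of $\mathcal L$ that it generates.

If $e_i\in S$, then $S$ contains $h_i=[e_i,f]$ and
$$[h_i,e]-2e_i=\sum_{j\text{ adjacent to }i}a_{ij}e_j.$$
The Cartan integers in this sum are nonzero modulo $p$. Moving inwards from the end nodes, we obtain every $e_i$ and $h_i$.

For $i\ne j$, one of $a_{ij},a_{ji}$ is $0$ or $-1$, and so differs from $2$ modulo $p$. The $f_i$ therefore have distinct weights for the span of the $h_j$, and $f\in S$ gives $f_i\in S$ for all $i$. Hence $S=\mathcal L$.

*Nonclassical case: eight generators.* The graded Cartan-type and Melikian models are defined over $\mathbb F_p$, so a Frobenius twist of a natural filtration is again natural. Hence $\sigma$ preserves the filtration, and it descends to $L$. Write $\mathfrak g=\operatorname{gr}L$.

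The algebra $[\mathfrak g_0,\mathfrak g_0]$ has codimension at most 1 in $\mathfrak g_0$. It is either zero or a perfect central extension of a form of a classical simple algebra. Lifts of generators generate a perfect central extension, so $\mathfrak g_0$ is generated by six elements.

Let $W$ be an irreducible $L_{(0)}$-submodule of $L_{(s)}$. Let $S$ be generated by lifts of those six elements, one element of $L_{(-1)}\setminus L_{(0)}$, and one nonzero element of $W$. Then $\operatorname{gr}S$ contains $\mathfrak g_0$ and the whole negative part, so $L=S+L_{(0)}$. Since $L_{(1)}$ annihilates $W$, we also have $W\subseteq S$. By the Poincaré–Birkhoff–Witt theorem and simplicity,
$$L=U(L)W=U(S)U(L_{(0)})W\subseteq S.$$

*From $F$ to $k$: one more generator.* Write $F=k(\theta)$ and $d=[F:k]$. Let $x_1\ne0,x_2,\dots,x_8$ generate $L$ over $F$. Let $S$ be the $k$-subalgebra generated by these elements and $\theta x_1$, so that $FS=L$.

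The set $J=\{a\in S:\theta a\in S\}$ is a nonzero ideal of $S$. Hence $FJ=L$. Since $L$ is perfect, it is spanned over $F$ by brackets $w$ of $d$ elements of $J$. For each such bracket, $\theta^jw\in S$ for $0\le j<d$. Thus $Fw\subseteq S$, and $S=L$. ∎

## 4. Proof of Theorem A

We need a standard Schreier-type fact about the free associative algebra $T=k\langle X_1,\dots,X_n\rangle$; compare Lewin [Le].

**Lemma 5.** *A right ideal $J\subseteq T$ of finite codimension is finitely generated as a right ideal.*

*Proof.* Choose a finite-dimensional subspace $T_0\ni1$ with $T=T_0+J$. Put $J_0=J\cap(T_0+\sum_jT_0X_j)$, which is finite-dimensional. Then $T_0X_j\subseteq T_0+J_0$ for all $j$, so $T=T_0+J_0T$. Hence $J=(J\cap T_0)+J_0T=J_0T$. ∎

### 4.1. Solvable algebras

Let $A=\varprojlim A_i$ with each $A_i$ solvable, and let $f:A\to B$ be surjective with $\dim B<\infty$. This includes direct products, which are the inverse limits of their finite subproducts.

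Write $A^{(m)}$ for the derived series. A series $\sum_ms_m$ with $s_m\in A^{(m)}$ has finitely many nonzero terms in each coordinate. It therefore defines an element of $A$. Inner derivations commute with such sums.

Choose $y_1,\dots,y_n\in A$ mapping to a basis of $B$, and let $S$ be the subalgebra they generate. Let $T$ act on $A$ and $B$, with $X_j$ acting as $\operatorname{ad}y_j$ and $\operatorname{ad}f(y_j)$ respectively. By Lemma 5, the annihilator of $B$ in $T$ has the form $J=\sum_{l=1}^dr_lT$.

If $u\in S\cap\ker f$, then $\operatorname{ad}u$ is the action of an element of $J$. Since $T$ preserves each $A^{(m)}$,

$$[S\cap\ker f,\ A^{(m)}]\subseteq\sum_{l=1}^dr_lA^{(m)}\qquad(m\ge0).\tag{7}$$

Suppose $B$ is not solvable. Then $\bigcap_mB^{(m)}$ is nonzero and perfect, so it contains elements $b,c$ with $[b,c]\ne0$. Choose $u_m,v_m\in S^{(m)}$ mapping to $b,c$, and put $w_m=[u_m,v_m]$. By (7),
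$$w_m-w_{m+1}=[u_m-u_{m+1},v_m]+[u_{m+1},v_m-v_{m+1}]=\sum_{l=1}^dr_ls_{l,m}$$
for some $s_{l,m}\in A^{(m)}$. Summing over $m$ in each coordinate gives
$$w_0=\sum_{l=1}^dr_l\Bigl(\sum_ms_{l,m}\Bigr).$$
Each $r_l$ annihilates $B$, so $f(w_0)=0$. This contradicts $f(w_0)=[b,c]\ne0$ and proves Theorem A(1). ∎

### 4.2. Simple factors over an infinite field

Bergman and Nahlus proved the following over every infinite field [BN, Theorem 24(a) and Proposition 28]. Suppose the $A_i$ are simple, and for some fixed $n$ every element of every $A_i$ is a sum of $n$ products. Then any finite-dimensional homomorphic image of $\prod A_i$ is isomorphic to a product of finitely many $A_i$, and the surjection splits. It is continuous if $|I|$ is less than every measurable cardinal $>|k|$.

Theorem B(2) supplies this hypothesis with $n=7$. This proves Theorem A(2) and A(3) for infinite $k$. ∎

### 4.3. Simple factors over a finite field

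Let $k$ be finite, and suppose each simple algebra $A_i$ is generated by $n$ elements $x_{i1},\dots,x_{in}$. In characteristic $>3$, Theorem B(3) allows $n=9$. The rest of the argument works in any characteristic.

**Lemma 6.** *If an ultraproduct $A^*=\prod A_i/\mathcal U$ has a nonzero finite-dimensional quotient, then $A^*$ is finite, and $A_i\cong A^*$ for $\mathcal U$-almost all $i$.*

*Proof.* Let $N$ be a proper ideal of finite codimension in $A^*$. Let $X_j\in T$ act on $A_i$ as $\operatorname{ad}x_{ij}$. This induces actions on $A^*$ and $A^*/N$. By Lemma 5, the annihilator of $A^*/N$ is $J=\sum_{l=1}^dr_lT$. Write $T=T_0+J$ with $\dim T_0<\infty$.

Since $A_i=\sum_jTx_{ij}$, the subspace $W_i=\sum_lr_lA_i$ has codimension at most $n\dim T_0$ in $A_i$. As $k$ is finite, the subspace
$$W=\prod W_i/\mathcal U=\sum_lr_lA^*$$
has finite index in $A^*$. It is contained in $N$, so $N$ is a finite union of cosets of $W$. Therefore $N=\prod N_i/\mathcal U$ for suitable subsets $N_i\subseteq A_i$.

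By Łoś's theorem, almost every $N_i$ is a proper ideal of $A_i$, and so is zero. Thus $N=0$ and $A^*$ is finite. Another application of Łoś's theorem gives the last assertion. ∎

By [BN, Corollary 18], which holds over any field, $f=f_1+f_0$. Here $f_1$ is a homomorphism factoring through the natural surjection
$$A\to A/\mathcal U_1\times\dots\times A/\mathcal U_m$$
for finitely many distinct ultrafilters $\mathcal U_l$, and $f_0$ factors through $A/[A,A]$. Applying (1) in each coordinate shows that $A$ is perfect, so $f_0=0$.

Discard the ultraproducts that map to zero in $B$. By Lemma 6, each remaining $S_l=A/\mathcal U_l$ is finite and simple. The kernel of $\prod_lS_l\to B$ is a product of some of these factors, so it is zero. Thus $B\cong\prod_lS_l$.

Choose disjoint sets $I_l\in\mathcal U_l$ with $A_i\cong S_l$ for all $i\in I_l$. Embed $S_l$ diagonally in $\prod_{I_l}A_i$. This copy maps injectively, hence bijectively, to the finite algebra $A/\mathcal U_l$. It maps to zero in the other ultraproducts. These copies split $f$, which proves Theorem A(2).

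If no isomorphism type occurs infinitely often, each $I_l$ is finite. Then each $\mathcal U_l$ is principal, and $f$ is continuous. This proves Theorem A(3). ∎

The last hypothesis cannot be dropped. If a finite simple algebra occurs infinitely often, a nonprincipal ultrafilter on those indices gives a discontinuous homomorphism onto it.
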